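\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\title{Reduced Boundary Conditions for Hyperbolic Relaxation Systems with Characteristic Boundaries of Type I: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear hyperbolic relaxation systems on a half-line whose boundary is characteristic for the relaxation system and non-characteristic for the equilibrium system. Under a modified Generalized Kreiss Condition, Zhou and Yong proved that the equilibrium system inherits a well-posed reduced boundary condition, and that the resulting approximate solution has an $L^2$ error of order $\epsilon^{1/2}$. We give a short proof of both results under the same hypotheses. It rests on one elementary estimate for an ordinary differential equation, uniform in $\epsilon$. Applied to explicit exponential functions, this estimate gives the well-posedness. Applied to the Laplace transform of the error, it gives the rate. No perturbation theory for eigenvalues or eigenspaces is needed.
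\end{abstract}

\noindent\textbf{Keywords:} hyperbolic relaxation systems, reduced boundary conditions, characteristic boundaries, generalized Kreiss condition, resolvent estimate

\medskip
\noindent\textbf{AMS subject classification:} 35L50, 35B25

\section{Introduction}\label{sec1}

The subject of this paper is the limit $\epsilon\to0$ in the relaxation system
\begin{equation}\label{sys}
A_0U_t+A_1U_x=\frac{QU}{\epsilon},\qquad x>0,\ t>0,
\end{equation}
with boundary conditions at $x=0$. Here $U=U(x,t)\in\R^n$, the matrices $A_0,A_1,Q$ are constant, and $\epsilon>0$ is the relaxation time. Such systems arise by linearizing models of kinetic theory, non-equilibrium gas dynamics and viscoelasticity; see \cite{Y3}.

Without boundaries, Yong's structural stability condition \cite{Y1} guarantees convergence to a solution of a smaller hyperbolic system, the equilibrium system. With a boundary, the equilibrium system usually admits fewer boundary conditions than \eqref{sys}, and one has to find out which ones survive. For non-characteristic boundaries, Yong \cite{Y2} introduced the Generalized Kreiss Condition (GKC) and derived from it a well-posed \emph{reduced boundary condition}. The Jin--Xin model was studied in detail by Xin and Xu \cite{XX}.

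Zhou and Yong \cite{ZY1} extended the theory to boundaries of \emph{type I}, which are characteristic for \eqref{sys} but not for the equilibrium system. Under a modified GKC, their two theorems state that
\begin{enumerate}
\item[(a)] the reduced boundary condition satisfies the Kreiss condition \cite[Theorem 2.5]{ZY1};
\item[(b)] for compatible $H^1$ data, initially in equilibrium, the approximate solution built from this condition is within $O(\epsilon^{1/2})$ of the exact one in $L^\infty(0,T;L^2)$ \cite[Theorem 2.6]{ZY1}.
\end{enumerate}
They treated the opposite case, type II, in \cite{ZY2}, and multi-dimensional problems whose boundary may be characteristic for both systems in \cite{ZY3}.

In \cite{ZY1}, statements (a) and (b) are proved separately. For (a), the Laplace-transformed system is reduced to an explicit matrix $M(\xi,\eta)$. The stable eigenvalues of $M$ are counted by a determinant computation and a deformation, and the limit of its stable subspace as $\eta=1/\epsilon\to\infty$ is found by analytic perturbation theory. For (b), the error is split into the solutions of two auxiliary initial-boundary-value problems (IBVPs). The later paper \cite{ZY3} shortens the reduction and the count, but it also obtains the reduced boundary condition from analytic expansions of matrices.

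We prove (a) and (b) in full, and the simplification comes from changing the order of the argument. We first show that the modified GKC implies an estimate for the Laplace-transformed equation which is uniform in $\epsilon$ (Lemma \ref{key}). If (a) were false, an explicit sum of exponentials would violate this estimate. The same estimate, integrated over frequencies, gives (b). Thus we never compute $M(\xi,\eta)$ or the limit of its stable subspace, and we solve no auxiliary IBVP. Apart from linear algebra and Parseval's identity, we use only the classical solvability of \eqref{sys} for a fixed $\epsilon$.

Several ingredients are known. The modified GKC, the approximate solution and its residual are those of \cite{ZY1}, which follows \cite{Y2}. Lemma \ref{key} is proved by comparison with a dissipative boundary condition. This is the idea behind the splitting of \cite{GKO} used in \cite{ZY1}, and our frequency-by-frequency version is closest to the work of Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}. The dimension count in Lemma \ref{split} is the Lyapunov argument behind the inertia theorem of Taussky, Ostrowski and Schneider \cite{Ta,OS}. Testing an estimate on approximate solutions and truncating an exponential weight are standard devices. Our contribution is to use the uniform estimate in place of the spectral asymptotics, so that it yields both theorems.

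Section \ref{sec2} contains the whole proof. Subsection \ref{s21} lists the assumptions, and Subsection \ref{s22} states the modified GKC and derives the estimate. Statements (a) and (b) are proved in Subsections \ref{s23} and \ref{s24}. The Appendix translates our notation into that of \cite{ZY1}. We do not revisit the nonlinear boundary layers of \cite[Section 3]{ZY1} or the additional cases in \cite{ZY2,ZY3}.

Throughout, $*$ denotes the conjugate transpose and $\|\cdot\|$ is the norm of $L^2(\R^+)$ in the variable $x$. The positive constants $C$ depend only on the coefficients, the boundary matrix and the constant in the modified GKC, and $C(T)$ may depend on $T$ as well. Empty matrices are allowed.

\section{Linear Problems}\label{sec2}

\subsection{Assumptions}\label{s21}

We work in the setting of \cite[Subsection 2.1]{ZY1}, where the structural stability condition and the symmetry of the source term are expressed by the normal form
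\[
U=\begin{pmatrix}u\\ v\end{pmatrix},\quad
A_0=\begin{pmatrix}A_{01}&0\\0&A_{02}\end{pmatrix},\quad
A_1=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^*&A_{22}\end{pmatrix},\quad
Q=\begin{pmatrix}0&0\\0&S\end{pmatrix}.
\]
Here $u\in\R^{n-r}$ and $v\in\R^r$. The matrices $A_0,A_1,S$ are real and symmetric, with $A_0>0$ and $S<0$. The equilibrium system is
\begin{equation}\label{equi}
A_{01}\bar u_t+A_{11}\bar u_x=0 .
\end{equation}
Let $n^+$ and $n_1^+$ be the numbers of positive eigenvalues of $A_1$ and $A_{11}$, and let $n^o=\dim\ker A_1$. The boundary condition is
\begin{equation}\label{bc}
BU(0,t)=b(t),
\end{equation}
where $B=(B_u,B_v)$ is a real $n^+\times n$ matrix.

\begin{assumption}\label{asp}
The matrix $A_{11}$ is invertible, and $\ker A_1\subset\ker B$. Moreover, $\det(BR_A^U)\neq0$, where the columns of $R_A^U$ are $n^+$ independent eigenvectors of $A_0^{-1}A_1$ with positive eigenvalues.
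\end{assumption}

Type I means $n^o>0$, but the proof allows $n^o=0$ too. For every $V\in\C^n$ we have
\begin{equation}\label{dom}
|BV|\le C|A_1V|,\qquad |V^*A_1V|\le C|A_1V|^2 .
\end{equation}
If $A_1W\in H^1(\R^+)$, the boundary value $W(0)$ is defined only modulo $\ker A_1$. This ambiguity does not affect $A_1W(0)$, $BW(0)$ or $W(0)^*A_1W(0)$.

Finally, set
\[
D=A_{22}-A_{12}^*A_{11}^{-1}A_{12},\qquad
\Gamma=\begin{pmatrix}-A_{11}^{-1}A_{12}\\ I_r\end{pmatrix},
\qquad\text{so that}\qquad
A_1\Gamma=\begin{pmatrix}0\\ D\end{pmatrix}.
\]
Since $A_1$ is congruent to $\diag(A_{11},D)$, the matrix $D$ has $n^+-n_1^+$ positive and $n^o$ zero eigenvalues. Let the $r-n^o$ columns of $P_2$ be an orthonormal basis of $\ran D$, and put $\Pi=\diag(I_{n-r},P_2^*)$.

\subsection{Modified Generalized Kreiss Condition}\label{s22}

For $\re\xi>0$ and $\eta\ge0$, consider
\begin{equation}\label{ode}
(A_1Y)'+HY=0,\qquad H=\xi A_0-\eta Q .
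\end{equation}
Note that $\re(V^*HV)>0$ for $V\ne0$. In particular, $H$ is invertible. Every solution of \eqref{ode} takes its values in
\[
X=H^{-1}\ran A_1=\{V\in\C^n:\ k^*HV=0\ \text{ for all } k\in\ker A_1\}.
\]
This space has dimension $n-n^o$, and $X\cap\ker A_1=\{0\}$ because $V^*HV\neq0$ for $V\ne0$. Hence $A_1$ maps $X$ bijectively onto $\ran A_1$, and \eqref{ode} is the ordinary linear system
\[
Y'=\mathcal MY\quad\text{on } X,\qquad \mathcal M=-(A_1|_X)^{-1}H .
\]
Let $\mathcal E=\mathcal E(\xi,\eta)\subset X$ be its stable subspace, which consists of the initial values of the solutions that decay exponentially as $x\to+\infty$. Let $\mathcal N\subset\C^n$ be the span of the eigenvectors of $A_1$ with eigenvalues $\le0$.

\begin{lemma}\label{split}
For all $\re\xi>0$ and $\eta\ge0$,
\begin{enumerate}
\item[\rm(i)] $\dim\mathcal E=n^+$ and $\C^n=\mathcal E\oplus\mathcal N$;
\item[\rm(ii)] $|V|\le C|\Pi V|$ for all $V\in X$.
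\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a nonzero solution of \eqref{ode},
\[
(Y^*A_1Y)'=-2\re(Y^*HY)<0 .
\]
This excludes solutions $e^{i\omega x}V$ with $\omega$ real, so $X$ is the direct sum of its stable and unstable subspaces. It also shows that the form $V^*A_1V$ is positive definite on the first subspace and negative definite on the second. Their dimensions are therefore at most $n^+$ and $n-n^o-n^+$. As they add up to $n-n^o$, both bounds are attained. Since $V^*A_1V\le0$ on $\mathcal N$ and $\dim\mathcal N=n-n^+$, (i) follows.

(ii) Write $V=(u,v)=V_1+(0,z)$ with $z=v-P_2P_2^*v\in\ker D$, so that $|V_1|=|\Pi V|$. Then $\Gamma z\in\ker A_1$, and $(\Gamma z)^*HV=0$ reads
\[
\xi\,z^*A_{02}z+\eta\,z^*(-S)z=-(\Gamma z)^*HV_1 .
\]
For $a,s\ge0$ we have $|\xi a+\eta s|^2\ge|\xi|^2a^2+\eta^2s^2$, because $\re\xi>0$. Hence the left side has modulus at least $C^{-1}(|\xi|+\eta)|z|^2$. The right side has modulus at most $C(|\xi|+\eta)|z||\Pi V|$. Thus $|z|\le C|\Pi V|$.
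\end{proof}

Let $R=R(\xi,\eta)$ be an $n\times n^+$ matrix whose columns form a basis of $\mathcal E(\xi,\eta)$. The hypothesis of \cite{ZY1} is the following (see the Appendix for its form there).

\medskip
\noindent\textbf{Modified Generalized Kreiss Condition.} For some $c_K>0$,
\begin{equation}\label{gkc}
|\det(BR)|\ge c_K\sqrt{\det\big((\Pi R)^*\,\Pi R\big)}
\qquad\text{whenever }\re\xi>0,\ \eta\ge0 .
\end{equation}

The condition does not depend on the choice of $R$. From now on we assume it, together with the assumptions of Subsection \ref{s21}.

\begin{lemma}\label{inv}
For all $\re\xi>0$, $\eta\ge0$ and $V\in\mathcal E(\xi,\eta)$, we have $|V|\le C|BV|$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}(ii), we can choose $R$ so that $\Pi R$ has orthonormal columns, and then $|R|\le C$. Since $|\det(BR)|\ge c_K$, Cramer's rule gives $|(BR)^{-1}|\le C$. Finally, $V=R(BR)^{-1}BV$.
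\end{proof}

We measure source terms in the norm
\[
\|F\|_\epsilon=\|H_\epsilon^{-1/2}F\|,\qquad H_\epsilon=A_0-Q/\epsilon .
\]
Since $H_\epsilon$ is block diagonal, $H_\epsilon\ge A_0$, and its lower block is at least $-S/\epsilon$, we have
\begin{equation}\label{norm}
\|F\|_\epsilon\le C\|F\|,\qquad \|(0,f)\|_\epsilon\le C\epsilon^{1/2}\|f\| ,
\end{equation}
where $f$ has $r$ components. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
2\re\int_0^\infty W^*F\,dx\le\int_0^\infty W^*H_\epsilon W\,dx+\|F\|_\epsilon^2 .
\end{equation}
Both theorems will follow from the next estimate.

\begin{lemma}\label{key}
Let $\epsilon>0$ and $\re\xi\ge1$. If $W,F\in L^2(\R^+)$ satisfy
\begin{equation}\label{res}
(A_1W)'+(\xi A_0-Q/\epsilon)W=F,\qquad BW(0)=0,
\end{equation}
then
\[
\|W\|+|A_1W(0)|\le C\|F\|_\epsilon .
\]
\end{lemma}

\begin{proof}
Multiply the equation by $2W^*$, take real parts and integrate. By \eqref{cs} and $\re\xi\ge1$,
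\begin{equation}\label{en}
\int_0^\infty W^*H_\epsilon W\,dx\le W(0)^*A_1W(0)+\|F\|_\epsilon^2 .
\end{equation}
This step does not use the boundary condition.

By Lemma \ref{split}(i), $W(0)=Y(0)+w$, where $w\in\mathcal N$ and $Y$ is a decaying solution of \eqref{ode} with $\eta=1/\epsilon$. The function $W-Y$ solves the same differential equation as $W$ and has boundary value $w$. Applying \eqref{en} to it gives $-w^*A_1w\le\|F\|_\epsilon^2$. Since $w\in\mathcal N$,
\[
|A_1w|^2\le -C\,w^*A_1w\le C\|F\|_\epsilon^2 .
\]
Now $BY(0)=-Bw$, so Lemma \ref{inv} and \eqref{dom} yield $|Y(0)|\le C|Bw|\le C\|F\|_\epsilon$. Therefore $|A_1W(0)|\le C\|F\|_\epsilon$. The bound for $\|W\|$ follows from \eqref{en} and \eqref{dom}.
\end{proof}

\subsection{Reduced Boundary Condition}\label{s23}

As in \cite{Y2,ZY1}, the approximate solution is
\begin{equation}\label{ansatz}
U_\epsilon(x,t)=\begin{pmatrix}\bar u(x,t)\\0\end{pmatrix}+Z(x/\epsilon,t),
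\end{equation}
where $\bar u$ solves \eqref{equi} and the boundary layer $Z=(\mu,\nu)(y,t)$ satisfies
\begin{equation}\label{layer}
A_1Z_y=QZ,\qquad Z(\infty,t)=0 .
\end{equation}

The first block row of \eqref{layer} integrates to $Z=\Gamma\nu$, and the second then becomes $D\nu_y=S\nu$. Since $-S>0$, the matrix $-S^{-1}D$ is diagonalizable over $\R$ and has $n^+-n_1^+$ positive eigenvalues, as $D$ does. The component of $\nu$ along an eigenvector with eigenvalue $\kappa$ satisfies $\kappa\nu_y=-\nu$, so it vanishes unless $\kappa>0$. Collect the eigenvectors with positive eigenvalues in a matrix $R_L$, and those of $A_{01}^{-1}A_{11}$ in a matrix $R_1^U$:
\[
DR_L=-SR_L\Lambda_L,\qquad A_{11}R_1^U=A_{01}R_1^U\Lambda_1 .
\]
Here $R_L$ and $R_1^U$ have full column rank, and $\Lambda_L$ and $\Lambda_1$ are positive diagonal matrices of orders $n^+-n_1^+$ and $n_1^+$. The solutions of \eqref{layer} are then exactly $Z(y,t)=Z_{c(t)}(y)$, where
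\[
Z_c(y)=\Gamma R_L\,e^{-y\Lambda_L^{-1}}c,\qquad c\in\R^{n^+-n_1^+}.
\]
A change of variables gives $\|Z_c(\cdot/\epsilon)\|\le C\epsilon^{1/2}|c|$. Together with \eqref{norm}, this shows that
\begin{equation}\label{small}
\big\|(0,f)+A_0Z_c(\cdot/\epsilon)\big\|_\epsilon\le C\epsilon^{1/2}\big(\|f\|+|c|\big).
\end{equation}

\begin{lemma}\label{solv}
The $n^+\times n^+$ matrix $J=(B_uR_1^U,\ B\Gamma R_L)$ is invertible.
\end{lemma}

\begin{proof}
Suppose that $B_uR_1^U\alpha+B\Gamma R_Lc=0$, and set
\[
\phi(x)=R_1^Ue^{-x\Lambda_1^{-1}}\alpha,\qquad
W(x)=\begin{pmatrix}\phi(x)\\0\end{pmatrix}+Z_c(x/\epsilon).
\]
Then $BW(0)=0$ and $A_{01}\phi+A_{11}\phi'=0$. Hence $W$ solves \eqref{res} with $\xi=1$ and
\[
F=(0,A_{12}^*\phi')+A_0Z_c(\cdot/\epsilon).
\]
By Lemma \ref{key} and \eqref{small}, $A_1W(0)=O(\epsilon^{1/2})$. But
\[
A_1W(0)=\begin{pmatrix}A_{11}R_1^U\alpha\\[1mm] A_{12}^*R_1^U\alpha-SR_L\Lambda_Lc\end{pmatrix}
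\]
does not depend on $\epsilon$, so it is zero. The first row gives $\alpha=0$, and the second then gives $c=0$.
\end{proof}

We can now prove statement (a).

\begin{theorem}\label{thmA}
Assume the hypotheses of Subsection \ref{s21} and the modified GKC. There is a full-rank $n_1^+\times n^+$ matrix $B_p$ with $B_pB\Gamma R_L=0$, unique up to an invertible left factor. The reduced boundary condition
\begin{equation}\label{rbc}
B_pB_u\bar u(0,t)=B_pb(t)
\end{equation}
for \eqref{equi} satisfies the Kreiss condition $\det(B_pB_uR_1^U)\ne0$. Moreover, $\bar u$ satisfies \eqref{rbc} if and only if there is a layer $Z$ for which \eqref{ansatz} satisfies \eqref{bc}. This layer is unique.
\end{theorem}

\begin{proof}
Let $B_p$ consist of the first $n_1^+$ rows of $J^{-1}$, and $B_L$ of the remaining rows. Then $B_pB_uR_1^U=I_{n_1^+}$ and $B_pB\Gamma R_L=0$. Since $B\Gamma R_L$ has rank $n^+-n_1^+$, the rows of $B_p$ form a basis of its left null space, which gives the uniqueness of $B_p$.

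For the function \eqref{ansatz}, condition \eqref{bc} reads $B_u\bar u(0,t)+B\Gamma R_Lc(t)=b(t)$. After multiplication by $J^{-1}$, it splits into \eqref{rbc} and
\begin{equation}\label{coef}
c(t)=B_L\big(b(t)-B_u\bar u(0,t)\big).
\end{equation}
This proves the last two assertions.
\end{proof}

\subsection{Validity of the reduced boundary condition}\label{s24}

Write $\mathcal L_\epsilon=A_0\partial_t+A_1\partial_x-Q/\epsilon$ and
\[
[U]_\gamma^2=\int_0^\infty e^{-2\gamma t}\big(\|U(\cdot,t)\|^2+|A_1U(0,t)|^2\big)\,dt .
\]
We use the following classical facts for a \emph{fixed} $\epsilon$ \cite{BS,GKO,MO}. Under Assumption \ref{asp}, for square integrable data $F,b,U_0$, the problem
\[
\mathcal L_\epsilon U=F,\qquad BU(0,t)=b(t),\qquad U(\cdot,0)=U_0
\]
has a solution $U\in C([0,\infty);L^2(\R^+))$ with $A_1U(0,\cdot)\in L^2_{loc}([0,\infty))$, and the solution is unique on every interval $[0,T]$. It satisfies $[U]_\gamma<\infty$ for all $\gamma$ above a threshold that may depend on $\epsilon$, and it obeys the energy identity
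\begin{equation}\label{enid}
\frac{d}{dt}\int_0^\infty U^*A_0U\,dx=(U^*A_1U)(0,t)+2\int_0^\infty U^*\Big(\frac{QU}{\epsilon}+F\Big)dx .
\end{equation}
In one space dimension these facts come from the method of characteristics, with $QU/\epsilon$ treated as a bounded perturbation. They involve no uniformity in $\epsilon$.

Statement (b) is the following theorem.

\begin{theorem}\label{thmB}
Assume the hypotheses of Subsection \ref{s21} and the modified GKC. Let $U_0=(u_0,0)\in H^1(\R^+)$ and $b\in H^1(0,T)$ satisfy $BU_0(0)=b(0)$. Let $U^\epsilon$ solve \eqref{sys}, \eqref{bc} with initial value $U_0$. Let $\bar u$ solve \eqref{equi}, \eqref{rbc} with initial value $u_0$, and let $U_\epsilon$ be given by \eqref{ansatz} and \eqref{coef}. Then, for all $\epsilon>0$ and $t\in[0,T]$,
\[
\|(U^\epsilon-U_\epsilon)(\cdot,t)\|\le C(T)\,\epsilon^{1/2}\big(\|u_0\|_{H^1(\R^+)}+\|b\|_{H^1(0,T)}\big).
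\]
The same bound holds for $U^\epsilon-(\bar u,0)$.
\end{theorem}

The proof uses the time-dependent form of Lemma \ref{key}.

\begin{lemma}\label{stab}
Let $F\in L^2(\R^+\times(0,T))$, and let $W$ solve $\mathcal L_\epsilon W=F$, $BW(0,t)=0$, $W(\cdot,0)=0$. Then
\[
\max_{0\le t\le T}\|W(\cdot,t)\|^2\le C(T)\,I_F,\qquad I_F=\int_0^T\|F(\cdot,t)\|_\epsilon^2\,dt .
\]
\end{lemma}

We first deduce the theorem from this lemma.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $N=\|u_0\|_{H^1(\R^+)}+\|b\|_{H^1(0,T)}$. Each characteristic component of $\bar u$ has the form $f(x-\lambda t)$ with $\lambda\neq0$. For $\lambda<0$, the profile $f$ is a component of $u_0$. For $\lambda>0$, it is a component of $u_0$ on the positive axis. On the negative axis it is determined by $b$ and the outgoing components through \eqref{rbc}, by Theorem \ref{thmA}. Both pieces are in $H^1$, and they agree at $0$ because $B_uu_0(0)=b(0)$. Hence $\bar u$ exists, is unique, and satisfies
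\[
\max_{0\le t\le T}\|\bar u_x(\cdot,t)\|+\|\bar u(0,\cdot)\|_{H^1(0,T)}\le C(T)N .
\]
By \eqref{coef}, $\|c\|_{H^1(0,T)}\le C(T)N$ and $c(0)=0$.

The error $W=U^\epsilon-U_\epsilon$ thus satisfies $W(\cdot,0)=0$ and $BW(0,t)=0$. By \eqref{equi} and \eqref{layer},
\[
F:=\mathcal L_\epsilon W=-(0,A_{12}^*\bar u_x)-A_0Z_{c'(t)}(x/\epsilon).
\]
Now \eqref{small} gives $I_F\le C(T)\epsilon N^2$, and Lemma \ref{stab} proves the first bound. The second follows because $\|Z_{c(t)}(\cdot/\epsilon)\|\le C(T)\epsilon^{1/2}N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
Extend $F$ by zero for $t>T$, and extend $W$ as the corresponding solution. We claim that
\begin{equation}\label{claim}
[W]_1^2\le CI_F .
\end{equation}
At the outset $[W]_\gamma$ is known to be finite only for large $\gamma$, so we lower $\gamma$ in steps.

Suppose that $[W]_\gamma<\infty$ for some $\gamma\ge1$. For $0<\delta\le1$ and $k>0$, let $\rho(t)=e^{\delta\min(t,k)}$. Then $[\rho W]_\gamma<\infty$, and $\rho W$ solves the same problem as $W$ with source $\rho F+\rho'A_0W$. For almost every $\xi$ on the line $\re\xi=\gamma$, its Laplace transform in $t$ therefore solves \eqref{res} with the transformed source. Lemma \ref{key} and Parseval's identity give
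\[
[\rho W]_\gamma^2\le C\int_0^\infty e^{-2\gamma t}\|\rho F+\rho'A_0W\|_\epsilon^2\,dt
\le C_1\big(I_F+\delta^2[\rho W]_\gamma^2\big),
\]
where we used $\rho e^{-\gamma t}\le1$, $|\rho'|\le\delta\rho$ and \eqref{norm}. The constant $C_1$ is independent of $\epsilon,\gamma,\delta$ and $k$. Fix $\delta$ with $C_1\delta^2\le1/2$, absorb the last term, and let $k\to\infty$. By monotone convergence,
\[
[W]_{\gamma-\delta}^2\le2C_1I_F .
\]
Starting from a large $\gamma$, we reach an exponent below $1$ in finitely many such steps. The bound $2C_1I_F$ is the same at each step, so \eqref{claim} follows.

Finally, \eqref{enid}, \eqref{cs}, \eqref{dom} and $Q\le0$ give
\[
\frac{d}{dt}\int_0^\infty W^*A_0W\,dx\le C\big(|A_1W(0,t)|^2+\|W\|^2\big)+\|F\|_\epsilon^2 .
\]
Integrating from $0$ to $t\le T$, we obtain $\|W(\cdot,t)\|^2\le C\big(e^{2T}[W]_1^2+I_F\big)\le C(T)I_F$.
\end{proof}

\appendix
\section{Appendix: the notation of Zhou and Yong}

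This appendix confirms that our hypothesis and conclusions are those of \cite{ZY1}. It is not used in the proofs above.

\medskip
\noindent\textbf{The modified GKC.} In \cite[Subsection 2.2]{ZY1}, two matrices $M$ and $\Theta$ are introduced so that \eqref{ode} becomes
\[
(\Pi Y)'=M\,\Pi Y,\qquad Y=\Theta\,\Pi Y,\qquad
\Theta=\begin{pmatrix}I_{n-r}&0\\N_6&N_5\end{pmatrix}.
\]
The condition there is
\[
|\det(B\Theta R_M^S)|\ge c_K\sqrt{\det(R_M^{S*}R_M^S)},
\]
where the columns of $R_M^S$ form a basis of the stable subspace of $M$. By Lemma \ref{split}(ii), $\Pi$ maps $X$ bijectively onto $\C^{n-n^o}$. So there is exactly one such pair of matrices, namely $\Theta=(\Pi|_X)^{-1}$ and $M=\Pi\mathcal M\Theta$, and the formulas in \cite{ZY1} are explicit expressions for it. Hence we may take $R_M^S=\Pi R$. Then $\Theta R_M^S=R$, and the condition is \eqref{gkc} with the same constant.

\medskip
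\noindent\textbf{The reduced boundary condition.} In \cite[Subsection 2.3]{ZY1}, the layer is written as $Z=\Gamma G_1w_2$ with $w_2=P_2^*\nu$. It decays exactly when $L_2^Uw_2(0)=0$, that is, when $w_2(0)\in\ran R_2^S$. Thus $G_1R_2^S$ and our $R_L$ are bases of the same space, and
\[
(B_v-B_uA_{11}^{-1}A_{12})G_1R_2^S=B\Gamma R_L
\]
up to an invertible right factor. The matrix $B_p$ in \cite{ZY1} is defined as a full-rank $n_1^+\times n^+$ left annihilator of this matrix. So the reduced boundary condition and the approximate solution there coincide with \eqref{rbc} and \eqref{ansatz}. For the same reason, the square matrix
\[
\begin{pmatrix}B_uR_1^U&(B_v-B_uA_{11}^{-1}A_{12})G_1\\0&L_2^U\end{pmatrix}
\]
has a kernel isomorphic to that of $J$. Lemma \ref{solv} therefore also proves \cite[Lemma 2.4]{ZY1}, through which the modified GKC enters the construction of nonlinear boundary layers in that paper.

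\begin{thebibliography}{99}

\bibitem{BS}
S. Benzoni-Gavage \& D. Serre, Multidimensional Hyperbolic Partial Differential Equations: First-Order Systems and Applications, Clarendon Press, Oxford, 2007.

\bibitem{GMWZ}
O. Gu\`es, G. M\'etivier, M. Williams \& K. Zumbrun, Uniform stability estimates for constant-coefficient symmetric hyperbolic boundary value problems, Comm. Partial Differential Equations 32 (2007), 579--590; arXiv:math/0508376.

\bibitem{GKO}
B. Gustafsson, H.-O. Kreiss \& J. Oliger, Time-Dependent Problems and Difference Methods, 2nd ed., Wiley, Hoboken, 2013.

\bibitem{MO}
A. Majda \& S. Osher, Initial-boundary value problems for hyperbolic equations with uniformly characteristic boundary, Comm. Pure Appl. Math. 28 (1975), 607--675.

\bibitem{OS}
A. Ostrowski \& H. Schneider, Some theorems on the inertia of general matrices, J. Math. Anal. Appl. 4 (1962), 72--84.

\bibitem{Ta}
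O. Taussky, A generalization of a theorem of Lyapunov, J. Soc. Indust. Appl. Math. 9 (1961), 640--643.

\bibitem{XX}
Z. Xin \& W.-Q. Xu, Stiff well-posedness and asymptotic convergence for a class of linear relaxation systems in a quarter plane, J. Differential Equations 167 (2000), 388--437.

\bibitem{Y1}
W.-A. Yong, Singular perturbations of first-order hyperbolic systems with stiff source terms, J. Differential Equations 155 (1999), 89--132.

\bibitem{Y2}
W.-A. Yong, Boundary conditions for hyperbolic systems with stiff source terms, Indiana Univ. Math. J. 48 (1999), 115--137.

\bibitem{Y3}
W.-A. Yong, An interesting class of partial differential equations, J. Math. Phys. 49 (2008), 033503.

\bibitem{ZY1}
Y. Zhou \& W.-A. Yong, Boundary conditions for hyperbolic relaxation systems with characteristic boundaries of type I, arXiv:2010.06818 (2020). Numbered references are to this version.

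\bibitem{ZY2}
Y. Zhou \& W.-A. Yong, Boundary conditions for hyperbolic relaxation systems with characteristic boundaries of type II, arXiv:2010.06815 (2020).

\bibitem{ZY3}
Y. Zhou \& W.-A. Yong, Boundary conditions for hyperbolic relaxation systems with characteristic boundaries, J. Differential Equations 454 (2026), 113968; arXiv:2409.01916.

\end{thebibliography}
\end{document}
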